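# The Cost of Normalisation in Modal Deep Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** In classical logic, cuts can be removed from a deep-inference proof at quasipolynomial cost, by a method that ignores the logical rules. We study the same problem in modal logic, where the logical rules turn out to decide the cost. 1) In the usual systems for K, KT and S4, normalisation is exponential, even if cocontraction and all classical reasoning are retained. 2) For K and KT, one additional linear rule removes the obstacle: normalisation becomes polynomial when repeated subterms are shared, and quasipolynomial without sharing for conclusions of polylogarithmic modal depth. 3) For S4 and S5, polynomial cut elimination with sharing would break RSA, even if only the atomic cut has to be removed.

## 1. Introduction

This paper is about the price of removing cuts from proofs. In deep inference every cut reduces to cuts on atoms. Guglielmi and Gundersen [GG08] showed that, in classical logic, these can be removed under the sole guidance of the *atomic flow*, the graph that records where atoms are created, copied and destroyed. Their procedure is exponential. Jeřábek [Jeř09a], and then Bruscoli, Guglielmi, Gundersen and Parigot [BGGP16], lowered the cost to quasipolynomial, provided that cocontraction is kept. Both use the threshold formulae with which Atserias, Galesi and Pudlák [AGP02] simulated the sequent calculus in its monotone fragment.

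A central claim of [GG08] is that normalisation barely depends on the logical rules, and so should transfer to other logics. Modal logic is proposed as a next step there, and again in [BGGP16]. As far as we know, neither a subexponential procedure nor a lower bound on the cost has been found. The exponential lower bounds of Hrubeš [Hru07] hold in the presence of cut, so they do not settle the matter.

The difficulty is easy to describe. A cut-free proof remains sound when an atom and its dual may both be true. The threshold method repairs such a valuation by counting its true atoms, because negation becomes monotone once the count is known. In a Kripke model each world has its own count, and no single substitution repairs all the worlds.

We prove three results.

1. The usual analytic systems for K, KT and S4 are exponentially weaker than the systems with cut. The lower bound survives the addition of cocontraction and of the atomic cut itself (Theorem 3.5).
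2. For K and KT, the remedy is the linear rule
$$\frac{\Box A\wedge\Box B}{\Box(A\wedge B)}.$$
With it, every proof normalises in polynomial time if repeated subterms are shared (Theorem 6.2). Without sharing, a proof of size $S$ whose conclusion has modal depth $d$ normalises in size $2^{O((d+1)^3\log^2S)}$ (Theorem 6.1). The rule leaves no trace in atomic flows, yet it makes an exponential difference.
3. For S4 and S5 this remedy fails, unless RSA is insecure (Theorem 4.4). With sharing, a proof with cuts can select one witness out of many. A cut-free proof cannot, and so admits feasible interpolation.

The picture is not complete. The third result is conditional and concerns shared size. We also do not settle K at unbounded modal depth without sharing.

Several ingredients are borrowed. Reading the modal steps of a proof as a monotone computation is Hrubeš's idea [Hru07]. Extracting a disjunct from a proof by a closure computation goes back to Buss and Mints [BM99], and Jeřábek [Jeř09b] uses such closures inside extended Frege proofs. The two main new steps are the world at which every atom is true (Lemma 4.2) and the induction on the counts of successor worlds (Lemma 5.7).

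## 2. Background on Deep Inference

**Definition 2.1.** *Formulae* are built from the units $\mathsf f,\mathsf t$ and from atoms $a,\bar a$, by $\vee,\wedge,\Box,\Diamond$. The *dual* $\bar A$ is given by the De Morgan laws. The *modal depth* $\mathrm{md}(A)$ is the greatest nesting of modalities in $A$. A formula without modalities is *classical*.

**Definition 2.2.** We write a rule with premiss $A$ and conclusion $B$ as $A\Rightarrow B$.

| | down rule | up rule |
|---|---|---|
| $\mathsf{ai}$ | $\mathsf t\Rightarrow a\vee\bar a$ | $a\wedge\bar a\Rightarrow\mathsf f$ |
| $\mathsf w$ | $\mathsf f\Rightarrow A$ | $A\Rightarrow\mathsf t$ |
| $\mathsf c$ | $A\vee A\Rightarrow A$ | $A\Rightarrow A\wedge A$ |
| $\mathsf e$ | $\mathsf t\Rightarrow\Box\mathsf t$ | $\Diamond\mathsf f\Rightarrow\mathsf f$ |
| $\mathsf k$ | $\Box(A\vee B)\Rightarrow\Box A\vee\Diamond B$ | $\Diamond A\wedge\Box B\Rightarrow\Diamond(A\wedge B)$ |
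| $\mathsf T$ | $A\Rightarrow\Diamond A$ | $\Box A\Rightarrow A$ |
| $\mathsf 4$ | $\Diamond\Diamond A\Rightarrow\Diamond A$ | $\Box A\Rightarrow\Box\Box A$ |
| $\mathsf 5$ | $\Diamond\Box A\Rightarrow\Box A$ | $\Diamond A\Rightarrow\Box\Diamond A$ |
| $\mathsf g$ | $\Box A\wedge\Box B\Rightarrow\Box(A\wedge B)$ | $\Diamond(A\vee B)\Rightarrow\Diamond A\vee\Diamond B$ |

Every system also contains:

- *switch*, $A\wedge(B\vee C)\Rightarrow(A\wedge B)\vee C$;
- *medial*, $(A\wedge B)\vee(C\wedge D)\Rightarrow(A\vee C)\wedge(B\vee D)$;
- the associativity, commutativity and unit equations of $\wedge$ and $\vee$, applied one at a time.

System $\mathsf{SKS}$ has the rows $\mathsf{ai},\mathsf w,\mathsf c$. We obtain $\mathsf{SKS_K}$ by adding $\mathsf e$ and $\mathsf k$, and then $\mathsf{SKS_{KT}}$, $\mathsf{SKS_{S4}}$ and $\mathsf{SKS_{S5}}$ by adding $\mathsf T$, $\mathsf 4$ and $\mathsf 5$ in turn. The *analytic* system $\mathsf{KS}^+_L$ is $\mathsf{SKS}_L$ without its up rules, except that coweakening $\mathsf w{\uparrow}$ and cocontraction $\mathsf c{\uparrow}$ stay. We write $\mathsf{KG}_L$ for $\mathsf{KS}^+_L$ with $\mathsf g{\downarrow}$ added. Rule $\mathsf{ai}{\uparrow}$ is the *atomic cut*.

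Up to presentation, the systems $\mathsf{SKS}_L$ are those of [SS05, Str26]. The rows $\mathsf e,\mathsf k,\mathsf g$ correspond to Dunn's postulates for positive modal logic [Dun95].

**Definition 2.3.** We compose *derivations* as in open deduction [GGP10]. A formula is a derivation from itself to itself, and a rule instance is a derivation. If $\Phi$ and $\Psi$ are derivations, so are $\Phi\wedge\Psi$, $\Phi\vee\Psi$, $\Box\Phi$ and $\Diamond\Phi$, with the evident premisses and conclusions. So is the sequential composite $\Phi;\Psi$, when the conclusion of $\Phi$ is the premiss of $\Psi$. A *proof* is a derivation from $\mathsf t$.

The *size* of $\Phi$ is its number of symbols. Let $\mathcal D(\Phi)$ consist of $\mathsf t$, the subformulae of the premisses and conclusions of subderivations of $\Phi$, and the duals of all these. The *subterms* of $\Phi$ are its subderivations and the members of $\mathcal D(\Phi)$. The *shared size* of $\Phi$ is its number of distinct subterms.

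**Remark 2.4.** We use the following standard facts.

1. Generic identity $\mathsf t\Rightarrow A\vee\bar A$ and generic cut $A\wedge\bar A\Rightarrow\mathsf f$ are derivable in $\mathsf{SKS_K}$, by induction on $A$, with polynomial size and shared size. So is $\mathsf g{\downarrow}$: prove $\Box(A\wedge B)\vee\Diamond\bar A\vee\Diamond\bar B$ and cut twice.
2. $\mathsf{SKS}$ polynomially simulates classical Frege proofs, including proofs from hypotheses [BG09].
3. In shared size, $\mathsf{SKS}_L$ polynomially simulates Frege proofs for $L$ whose lines are circuits. Each line gets a proof composed from the proofs of earlier lines, with a bounded number of generic identities and cuts. Classically, circuit Frege is equivalent to extended Frege [Jeř04].
4. Switch, $\mathsf w$, $\mathsf c$ and the equations derive the laws of distributive lattices. We call such steps *rearrangements*.

## 3. Box Flows

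Atomic flows trace atoms. Here we trace boxes. In the absence of $\mathsf k{\uparrow}$ and $\mathsf g{\downarrow}$, a box is born as $\Box\mathsf t$, is rewritten inside, and sheds diamonds, but it never merges its information with that of another box. Its history is therefore a path in a graph.

### 3.1. Box Flows and Derivations

Throughout this section, $\Phi$ is an $\mathsf{SKS_{S4}}$ proof without $\mathsf k{\uparrow}$. Let $\|A\|$ be the set of truth assignments that satisfy $A$ after its modalities are erased.

**Definition 3.1.** The *box flow* of $\Phi$ with *goal* $V$ is the following directed graph. Its vertices are $\|\mathsf t\|$, $\|V\|$, and the sets $\|A\vee B\|$ and $\|A\|$ for each instance $\Box(A\vee B)\Rightarrow\Box A\vee\Diamond B$ of $\mathsf k{\downarrow}$ in $\Phi$. Each such instance gives an edge from $\|A\vee B\|$ to $\|A\|$, with *guard* $\|B\|$. There is also an unguarded edge from $Y$ to $Y'$ whenever $Y\subseteq Y'$.

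**Lemma 3.2.** *Let $\mathcal M$ be a family of sets of assignments that contains $\emptyset$ and is closed under subsets. Let $\mathcal N$ consist of the supersets of the vertices reachable from $\|\mathsf t\|$, using only unguarded edges and edges with guards in $\mathcal M$. Given an assignment $\alpha$, evaluate atoms, units, $\wedge$ and $\vee$ as usual, and put*

- *$\Box A$ is true iff $A$ is true and $\|A\|\in\mathcal N$;*
- *$\Diamond A$ is true iff $A$ is true or $\|A\|\notin\mathcal M$.*

*Then the conclusion of $\Phi$ is true.*

*Proof.* Write $A\le B$ if $\|A\|\subseteq\|B\|$ and the truth of $A$ implies that of $B$. This is a preorder. All four connectives are monotone for it, since $\mathcal N$ is closed upwards and $\mathcal M$ downwards. So it suffices to check $A\le B$ for each rule instance $A\Rightarrow B$ in $\Phi$.

The inclusion $\|A\|\subseteq\|B\|$ always holds. Truth is clearly preserved by the classical rules and by $\mathsf T$. For $\mathsf e$ we use $\|\mathsf t\|\in\mathcal N$ and $\emptyset\in\mathcal M$. For $\mathsf 4$ we use $\|\Box A\|=\|\Diamond A\|=\|A\|$.

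For $\mathsf k{\downarrow}$, suppose that $\Box(A\vee B)$ is true and $\Diamond B$ is false. Then $A$ is true, the vertex $\|A\vee B\|$ is reachable, and $\|B\|\in\mathcal M$. So $\|A\|$ is reachable, and $\Box A$ is true. ∎

### 3.2. An Exponential Lower Bound

Let $T\subseteq[n]^3$. The number $1$ is *generated* by $T$, and $c$ is generated whenever $a$ and $b$ are and $(a,b,c)\in T$. The monotone function $\mathrm{GEN}_n(T)$ is $1$ iff $n$ is generated. Raz and McKenzie [RM99] proved that, for some $\delta>0$, monotone circuits of fan-in two for $\mathrm{GEN}_n$ have depth $\Omega(n^\delta)$.

**Definition 3.3.** For $a,b,c\in[n]$ and $0\le l<n$, put
$$V_c=\bar r_1\vee r_c,\qquad R_{abc}=r_a\wedge r_b\wedge\bar r_c,$$
$$Q_{l,c}=q_{l+1,c}\wedge\bar q_{l,c}\wedge\bigwedge_{a,b}\bigl(\bar q_{l,a}\vee\bar q_{l,b}\vee\Diamond R_{abc}\bigr),$$
$$\tau_n=\bigvee_{c\ne1}q_{0,c}\ \vee\ \bigvee_{l,c}Q_{l,c}\ \vee\ \bar q_{n,n}\ \vee\ \Box V_n .$$

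The formula $\tau_n$ has polynomial size and modal depth one.

**Proposition 3.4.** *The formulae $\tau_n$ have proofs of polynomial size in $\mathsf{KG_K}$, and hence in $\mathsf{SKS_K}$.*

*Proof.* Let $I_l=\bigwedge_c(\bar q_{l,c}\vee\Box V_c)$. We prove $\Box V_1$ by $\mathsf e{\downarrow}$ and $\mathsf{ai}{\downarrow}$. Identities on $q_{0,c}$ and rearrangements then prove $I_0\vee\bigvee_{c\ne1}q_{0,c}$.

For all $a,b,c$ we have the derivation
$$\Box V_a\wedge\Box V_b\ \Rightarrow\ \Box(V_a\wedge V_b)\ \Rightarrow\ \Box(V_c\vee R_{abc})\ \Rightarrow\ \Box V_c\vee\Diamond R_{abc}.$$
It uses $\mathsf g{\downarrow}$, then an identity on $r_c$ with rearrangements, then $\mathsf k{\downarrow}$. So from $I_l$ we derive $\bar q_{l,a}\vee\bar q_{l,b}\vee\Diamond R_{abc}\vee\Box V_c$.

Conjoin these formulae for all $a,b$ with $\bar q_{l,c}\vee\Box V_c$ and with an identity on $q_{l+1,c}$. Rearranging gives $Q_{l,c}\vee\bar q_{l+1,c}\vee\Box V_c$. Thus $I_l$ derives $I_{l+1}\vee\bigvee_cQ_{l,c}$ in polynomial size. Finally, $I_n$ derives $\bar q_{n,n}\vee\Box V_n$. ∎

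**Theorem 3.5.** *There is $\varepsilon>0$ such that every $\mathsf{SKS_{S4}}$ proof of $\tau_n$ without $\mathsf k{\uparrow}$ contains $2^{\Omega(n^\varepsilon)}$ distinct instances of $\mathsf k{\downarrow}$. In particular, for $L\in\{\mathsf K,\mathsf{KT},\mathsf{S4}\}$, normalising from $\mathsf{SKS}_L$ to $\mathsf{KS}^+_L$ is exponential, in size and in shared size.*

*Proof.* Let $\Phi$ be such a proof, with $\kappa$ distinct instances of $\mathsf k{\downarrow}$, and take its box flow with goal $V_n$. For $T\subseteq[n]^3$, let $\mathcal M_T$ consist of $\emptyset$ and the subsets of the sets $\|R_{abc}\|$ with $(a,b,c)\in T$. We claim that $\|V_n\|$ is reachable under $\mathcal M_T$ iff $\mathrm{GEN}_n(T)=1$.

Suppose that $n$ is generated. Let $\alpha$ make every $r_c$ true, and make $q_{l,c}$ true iff $c$ is generated within $l$ rounds. In the evaluation of Lemma 3.2, $\Diamond R_{abc}$ is false for every $(a,b,c)\in T$. Hence every disjunct of $\tau_n$ other than $\Box V_n$ is false. So $\Box V_n$ is true, and $\|V_n\|$ is reachable.

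Suppose that $n$ is not generated. Let $\beta$ make $r_c$ true iff $c$ is generated. Then $\beta$ lies in no member of $\mathcal M_T$. By induction along paths, it lies in every reachable vertex. Since $\beta\notin\|V_n\|$, the goal is not reachable.

The box flow has at most $2\kappa+2$ vertices. As a function of $T$, the availability of an edge is a constant or a disjunction of input bits. Repeated squaring of the adjacency matrix therefore gives a monotone circuit for $\mathrm{GEN}_n$ of depth $O(\log^2\kappa+\log n)$. So $\log\kappa=\Omega(n^{\delta/2})$. The last statement follows with Proposition 3.4. ∎

## 4. Cuts and the Choice of a Witness

We now allow every rule of Definition 2.2 except $\mathsf{ai}{\uparrow}$, and call the resulting proofs *cut-free*. In S4 and S5, even this weak normal form appears to be expensive.

**Definition 4.1.** Let $X(\vec p,\vec q)$ and $Y(\vec p,\vec r)$ be classical formulae, with $\vec p,\vec q,\vec r$ disjoint, such that $X\vee Y$ is a tautology. An *interpolant* is a circuit that, given an assignment $\pi$ to $\vec p$, names one of $X(\pi,\vec q)$ and $Y(\pi,\vec r)$ that is a tautology. Obtain $\tilde X$ and $\tilde Y$ by replacing each $p_j$ with $\Box p_j$ and each $\bar p_j$ with $\Diamond\bar p_j$. Put
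$$\sigma_{X,Y}=\Diamond(\Box\tilde X\vee\Box\tilde Y).$$

**Lemma 4.2.** *If $\sigma_{X,Y}$ has a cut-free proof $\Phi$ of shared size $S$, then $X,Y$ have an interpolant of size $S^{O(1)}$.*

*Proof.* We give a polynomial-time algorithm with inputs $\Phi$ and $\pi$. Take as *worlds* all assignments that extend $\pi$, together with one further world $\top$. At $\top$, the atoms $p_j,\bar p_j$ have their values under $\pi$ and all other atoms, of either sign, are true.

Given $\mathcal Y\subseteq\mathcal D(\Phi)$, say that, at any world,

- $\Box E$ is true iff $E\in\mathcal Y$;
- $\Diamond E$ is true iff $E$ is true at $\top$.

Truth is monotone in $\mathcal Y$. A formula true at some world is true at $\top$, and truth at $\top$ is computable in polynomial time. Call $\mathcal Y$ *safe* if each of its members is true at every world.

A subderivation *requests* a formula $E\notin\mathcal Y$ in the following cases:

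1. it is $\Box\Psi$, where $\Psi$ goes from a member of $\mathcal Y$ to $E$;
2. it is an instance of $\mathsf e{\downarrow}$, and $E=\mathsf t$;
3. it is an instance of $\mathsf k{\downarrow}$ with premiss $\Box(E\vee B)$, where $E\vee B\in\mathcal Y$ and $B$ is false at $\top$;
4. it is an instance of $\mathsf g{\downarrow}$, $\mathsf 4{\uparrow}$ or $\mathsf 5{\uparrow}$ with conclusion $\Box E$, and its premiss is true.

The premisses in case 4 have the same value at all worlds, so requests can be found in polynomial time.

Let $\mathcal Y$ be safe. We claim that a derivation in which nothing makes a request preserves truth at every world. The classical rules do so, since $\mathsf{ai}{\uparrow}$ is absent. Rules $\mathsf T{\uparrow}$ and $\mathsf k{\uparrow}$ do so by safety, and $\mathsf T{\downarrow}$ because truth passes to $\top$. Rules $\mathsf e{\uparrow},\mathsf g{\uparrow},\mathsf 4{\downarrow},\mathsf 5{\downarrow}$ do so by the clause for $\Diamond$. The remaining rules, and composition by $\Box$, do so because they make no request. The other compositions preserve the property by induction.

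Next, take a minimal subderivation that makes a request $E$. Then $E$ is true at every world. In case 1 this follows from the claim, applied to $\Psi$. In case 3, $E\vee B$ is true everywhere and $B$ nowhere. Cases 2 and 4 are immediate from safety and the definition of truth. By monotonicity, $\mathcal Y\cup\{E\}$ is again safe.

Start from $\mathcal Y=\emptyset$ and grant minimal requests until none is left, which takes at most $S$ rounds. By the claim, $\sigma_{X,Y}$ is then true, so $\tilde X$ or $\tilde Y$ belongs to $\mathcal Y$. The algorithm names such a formula, say $\tilde X$.

By safety, $\tilde X$ is true at every assignment extending $\pi$. Also, $\Box p_j$ is true only if $\pi$ makes $p_j$ true, and $\Diamond\bar p_j$ only if $\pi$ makes it false. So $X(\pi,\vec q)$ is a tautology. Fixing $\Phi$ turns the algorithm into a circuit. ∎

**Lemma 4.3.** *If $X\vee Y$ has an extended Frege proof of size $n$, then $\sigma_{X,Y}$ has an $\mathsf{SKS_{S4}}$ proof of shared size $n^{O(1)}$.*

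*Proof.* By Remark 2.4 we may argue in Frege for S4, with circuits as lines. Let $A$ be the dual of $\tilde X$, and let $\vec q=q_1,\dots,q_m$. We select one assignment satisfying $A$, bit by bit:
$$A_0=A,\qquad z_i=\Diamond(A_{i-1}\wedge q_i),\qquad A_i=A_{i-1}\wedge(q_i\leftrightarrow z_i).$$
These formulae have polynomially many distinct subformulae.

Let $W$ range over the formulae $\Box p_j$ and $\bar z_i$, each of which begins with a box. Put $P_W=\Box W\vee\Box\overline W$ and $H=\bigwedge_WP_W$. S4 proves $P_W\to\Box P_W$. It also proves $\Diamond P_W$, because $\Diamond W$ gives $\Diamond\Box W$, while $\Box\overline W$ gives $\Diamond\Box\overline W$.

If $P\to\Box P$, $\Diamond P$ and $\Diamond P'$ are theorems, then so is $\Box\Diamond P'$. We then get $\Diamond(\Box P\wedge\Diamond P')$, and so $\Diamond(P\wedge P')$. Iterating proves $\Diamond H$.

Now assume $H$. By induction on $F$, every Boolean combination $F$ of the formulae $W$ satisfies $F\to\Box F$, and dually $\Diamond F\to F$.

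It follows that $\Diamond A_{i-1}\to\Diamond A_i$. Indeed, if $z_i$ holds, then so does $\Box z_i$, and we get $\Diamond(A_{i-1}\wedge q_i\wedge z_i)$. If $z_i$ fails, then $\Box\bar z_i$ holds, and $\Diamond A_{i-1}$ gives $\Diamond(A_{i-1}\wedge\bar q_i\wedge\bar z_i)$.

Let $F$ be $A$ with $\vec z$ in place of $\vec q$. Then $A_m\to F$, so
$$\Diamond A\ \to\ \Diamond A_m\ \to\ \Diamond F\ \to\ F\ \to\ \Box F .$$
Substituting into the given proof yields $F\to\tilde Y$, and so $\Box F\to\Box\tilde Y$. We have proved $H\to\Box\tilde X\vee\Box\tilde Y$, which together with $\Diamond H$ gives $\sigma_{X,Y}$. The whole argument has polynomially many steps. ∎

Extended Frege has *feasible interpolation* if every proof of some $X\vee Y$ as above comes with an interpolant of size polynomial in that of the proof. Krajíček and Pudlák [KP98] showed that it does not, provided that RSA is secure against circuits of polynomial size. The two lemmas therefore give:

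**Theorem 4.4.** *Suppose that, for $L=\mathsf{S4}$ or for $L=\mathsf{S5}$, the conclusion of every $\mathsf{SKS}_L$ proof of shared size $S$ has a cut-free proof of shared size $S^{O(1)}$. Then extended Frege has feasible interpolation, and RSA is not secure against circuits of polynomial size.* ∎

## 5. Slices and Stratifications

From now on $L$ is $\mathsf K$ or $\mathsf{KT}$, and the derivations we build are in $\mathsf{KG}_L$. We first recall how threshold formulae simulate negation at a single world. We then show how to cross a modality.

### 5.1. Slices

The first lemma is the construction of [AGP02, BGGP16]. We include its proof because we also need its shared size.

**Lemma 5.1.** *For variables $u_1,\dots,u_N$ there are negation-free formulae $\theta_0=\mathsf t,\theta_1,\dots,\theta_{N+1}=\mathsf f$ and $\theta_k^i$, with rearrangements*
$$\theta_k\Rightarrow u_i\vee\theta_k^i\qquad\text{and}\qquad u_i\wedge\theta_k^i\Rightarrow\theta_{k+1}\qquad(0\le k\le N,\ 1\le i\le N).$$
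*These have size $N^{O(\log N)}$ and total shared size $N^{O(1)}$.*

*Proof.* For a single variable, $\theta_1$ is that variable. Split a longer list into halves $\vec v,\vec w$ and put, up to the unit equations,
$$\theta_k(\vec v\,\vec w)=\bigvee_{a+b=k}\theta_a(\vec v)\wedge\theta_b(\vec w),\qquad 0\le a\le|\vec v|,\quad 0\le b\le|\vec w|.$$
Let $\theta_k^i$ be $\theta_k$ with $\mathsf f$ in place of $u_i$. Both derivations are immediate for a single variable. Otherwise, say that $u_i$ is in $\vec v$.

For the first derivation, apply the induction hypothesis in each disjunct, switch $u_i$ out, and contract. For the second, distribute $u_i$ over the disjuncts and apply the induction hypothesis. This gives the formulae $\theta_{a+1}(\vec v)\wedge\theta_b(\vec w)$, each of which is a disjunct of $\theta_{k+1}$ or has $\mathsf f$ as a conjunct.

The recursion has $O(\log N)$ levels with polynomial branching, and polynomially many distinct calls. ∎

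**Definition 5.2.** A *chain* is a sequence of formulae $\Theta_0=\mathsf t,\Theta_1,\dots,\Theta_{N+1}=\mathsf f$. For $0\le k\le N$, we write $X\vdash_kY$ for a derivation from $\Theta_k\wedge X$ to $Y\vee\Theta_{k+1}$.

A list of modal formulae $U_1,\dots,U_N$ determines the chain $\Theta_k=\theta_k(\vec U)$. We call $u_i$ the *name* of $U_i$. For a classical formula $F$ over the names, $F^{(k)}$ is obtained by putting $U_i$ for $u_i$ and $\theta^i_k(\vec U)$ for $\bar u_i$.

**Lemma 5.3.**

1. *For any chain, $\vdash_k$ contains derivability, is transitive, and is preserved by $\wedge$ and $\vee$. Each of these operations uses the given derivations once and adds a bounded number of steps.*
2. *For the chain of a list $\vec U$, an $\mathsf{SKS}$ derivation from $F$ to $G$ gives $F^{(k)}\vdash_kG^{(k)}$. In particular, $\mathsf t\vdash_kF^{(k)}\vee\bar F^{(k)}$ and $F^{(k)}\wedge\bar F^{(k)}\vdash_k\mathsf f$.*
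3. *If $F\to G$ has a Frege proof from hypotheses $F_j\to G_j$, and $F_j^{(k)}\vdash_kG_j^{(k)}$ for all $j$, then $F^{(k)}\vdash_kG^{(k)}$. Each given derivation is used once.*

*In 2 and 3, let the classical proof have size $M$, and let the $U_i$ have size at most $Z$. Apart from the given derivations, the result has size at most $M^{O(1)}N^{O(\log N)}Z$. If instead $M$ is the shared size of the classical proof, the result has $(M+N)^{O(1)}$ new subterms.*

*Proof.* For 1, copy $\Theta_k$ by cocontraction, switch the copies to where they are needed, switch the resulting copies of $\Theta_{k+1}$ outwards, and contract them.

For 2, use induction on the derivation, with 1 for the compositions. Instances of $\mathsf{ai}{\downarrow}$ and $\mathsf{ai}{\uparrow}$ are replaced by the two derivations of Lemma 5.1. Every other rule instance remains one after the substitution.

For 3, note that $\mathsf t\vdash_k\bar F_j^{(k)}\vee F_j^{(k)}\vdash_k(\bar F_j\vee G_j)^{(k)}$. Then apply 2 to an $\mathsf{SKS}$ derivation from $F\wedge\bigwedge_j(\bar F_j\vee G_j)$ to $G$. The bounds follow from Lemma 5.1 and Remark 2.4. ∎

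### 5.2. Stratifications

Fix an $\mathsf{SKS}_L$ proof $\Phi$ of $\tau$, and write $\mathcal D=\mathcal D(\Phi)$. Let $S$ be the size or the shared size of $\Phi$, according to which we are measuring.

**Definition 5.4.** The *links* of $\Phi$ are the following expressions $E_1,\dots,E_r\triangleright E$, where $r\le2$:

- $\triangleright\,\mathsf t$;
- $A\triangleright B$ and $\bar B\triangleright\bar A$, for each subderivation from $A$ to $B$;
- $A\vee B,\bar B\triangleright A$, whenever $\Box(A\vee B)\Rightarrow\Box A\vee\Diamond B$ or its dual occurs in $\Phi$ as an instance of $\mathsf k$.

There are $O(S)$ links, their formulae belong to $\mathcal D$, and $|\mathcal D|=O(S)$.

**Definition 5.5.** A *stratification of height $h$* consists of a chain $\Theta_0,\dots,\Theta_{N+1}$, formulae $D_p$ for $D\in\mathcal D$ and $0\le p\le N$, and the following derivations for each $p$:

- (S1) $(E_1)_p\wedge\dots\wedge(E_r)_p\vdash_pE_p$, for each link;
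- (S2) $A_p\vdash_pA$ and $\mathsf t\vdash_p(\bar A)_p\vee A$, for each subformula $A$ of $\tau$ with $\mathrm{md}(A)\le h$;
- (S3) $\mathsf t\vdash_p\tau_p$.

Informally, $D_p$ is a repaired version of $D$, valid at the worlds where $\Theta_p$ holds and $\Theta_{p+1}$ fails.

**Remark 5.6.** A stratification of height $\mathrm{md}(\tau)$ yields a $\mathsf{KG}_L$ proof of $\tau$. By (S3) and (S2), $\Theta_p$ derives $\tau\vee\Theta_{p+1}$. Compose these derivations for $p=0,\dots,N$ and contract the copies of $\tau$.

In the rest of the paper, when working at height $h$, we let $\Box B$ and $\Diamond A$ range over the subformulae of $\tau$ that have these forms and modal depth at most $h$.

We cannot repair all the successors of a world at once, and we do not need to. To prove $\Box B$, it is enough to consider, among the successors that falsify $B$, those with the least count. The next lemma expresses this in cut-free terms.

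**Lemma 5.7.** *Given a stratification of height $h-1$, put*
$$G_{B,p}=\Box(\Theta_p\vee B),\qquad C_{B,p,D}=\Box(D_p\vee\Theta_{p+1}\vee B).$$
*There are derivations*

- (M1) $\mathsf t\Rightarrow G_{B,0}$ *and* $G_{B,N+1}\Rightarrow\Box B$;
- (M2) $G_{B,p}\wedge C_{B,p,E_1}\wedge\dots\wedge C_{B,p,E_r}\Rightarrow C_{B,p,E}$, *for each link;*
- (M3) $G_{B,p}\wedge C_{B,p,B}\Rightarrow G_{B,p+1}$;
- (M4) $G_{B,p}\Rightarrow C_{B,p,\bar A}\vee\Diamond A$.

*Each uses at most one derivation of the stratification, and a bounded number of further steps.*

*Proof.* (M1) follows from $\mathsf e{\downarrow}$ and rearrangements.

For (M2), collect the premisses under one box by $\mathsf g{\downarrow}$. Rearrange its content to
$$\Bigl(\Theta_p\wedge\bigwedge_i(E_i)_p\Bigr)\vee\Theta_{p+1}\vee B,$$
apply (S1), and contract.

(M3) is obtained in the same way from $B_p\vdash_pB$, which leaves $\Theta_{p+1}\vee B$ inside the box.

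For (M4), the second part of (S2) rewrites the content of $G_{B,p}$ to $((\bar A)_p\vee\Theta_{p+1}\vee B)\vee A$. Then apply $\mathsf k{\downarrow}$. ∎

To build the next stratification, we need truth values for all the boxes of $\Phi$, including those that do not occur in $\tau$.

**Lemma 5.8.** *Let $\vec U$ be a nonempty list that contains one atom from each dual pair occurring in $\Phi$. Let $\gamma_D$, for $D\in\mathcal D$, be classical formulae over its names. Suppose that, for the chain of $\vec U$ and each $k$,*

- (G1) $\gamma_{E_1}^{(k)}\wedge\dots\wedge\gamma_{E_r}^{(k)}\vdash_k\gamma_E^{(k)}$, *for each link;*
- (G2) $\gamma_B^{(k)}\vdash_k\Box B$;
- (G3) $\mathsf t\vdash_k\gamma_{\bar A}^{(k)}\vee\Diamond A$.

*Then this chain carries a stratification of height $h$. Each of its derivations is built by Lemma 5.3 from $O(S)$ of the given ones, and from classical proofs polynomial in $S$ and in the measure of the $\gamma_D$.*

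*Proof.* Translate each $D\in\mathcal D$ into a classical formula $D^\circ$. An atom of $\vec U$ becomes its name, and its dual becomes the dual name. Units, $\wedge$ and $\vee$ are kept. For modalities, put

| | $(\Box E)^\circ$ | $(\Diamond E)^\circ$ |
|---|---|---|
| $\mathsf K$ | $\gamma_E$ | $\overline{\gamma_{\bar E}}$ |
| $\mathsf{KT}$ | $E^\circ\wedge\gamma_E$ | $E^\circ\vee\overline{\gamma_{\bar E}}$ |

The translation commutes with duality. Define $D_k=(D^\circ)^{(k)}$.

Take the implications $\bigwedge_i\gamma_{E_i}\to\gamma_E$, one for each link, as hypotheses. For every subderivation of $\Phi$ from $X$ to $Y$, we prove $X^\circ\to Y^\circ$ by induction, with a bounded number of Frege steps in each case.

- Classical rules translate to instances of themselves, and the rules $\mathsf T$ translate to tautologies.
- Rule $\mathsf e{\downarrow}$ follows from the link $\triangleright\,\mathsf t$, and $\mathsf k{\downarrow}$ from the link of the third kind. Rules $\mathsf e{\uparrow}$ and $\mathsf k{\uparrow}$ are their contrapositives.
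- If $\Psi$ goes from $X$ to $Y$, then $\Box\Psi$ uses the link $X\triangleright Y$, and $\Diamond\Psi$ uses the link $\bar Y\triangleright\bar X$. For $\mathsf{KT}$ we also use the induction hypothesis.
- The other compositions need only the induction hypothesis.

So $\bigwedge_iE_i^\circ\to E^\circ$ follows from the hypotheses for each link, the links of the first and third kinds being tautologies. The formula $\tau^\circ$ follows as well. Lemma 5.3(3) and (G1) now give (S1) and (S3).

We prove $X_k\vdash_kX$ by induction on the subformulae $X$ of $\tau$ with $\mathrm{md}(X)\le h$.

- The cases of units and of atoms in $\vec U$ are trivial.
- If $a$ has name $u$, then $\mathsf t\Rightarrow a\vee\bar a$ and $a\wedge\bar u^{(k)}\vdash_k\mathsf f$ give $\bar u^{(k)}\vdash_k\bar a$.
- Conjunction and disjunction follow from Lemma 5.3(1), and $\Box B$ from (G2).
- For $\Diamond A$, (G3) and Lemma 5.3(2) give $\overline{\gamma_{\bar A}}^{\,(k)}\vdash_k\Diamond A$. For $\mathsf{KT}$ we also use $A_k\vdash_kA$ and $\mathsf T{\downarrow}$.

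The other half of (S2) follows, because $\mathsf t\vdash_k(\bar X)_k\vee X_k$. ∎

At height $0$, conditions (G2) and (G3) are vacuous, and $\gamma_D=\mathsf t$ satisfies (G1). So there is a stratification of height $0$ with $N=O(S)$.

## 6. Normalisation Algorithms

Both algorithms build stratifications of heights $0,1,\dots,\mathrm{md}(\tau)$ and finish by Remark 5.6. They differ only in the choice of the formulae $\gamma_D$. Below, $p$ indexes the chain of height $h-1$ and $k$ the new chain.

### 6.1. Without Sharing

The first algorithm makes $\gamma_D$ say that $D$ holds at the least falsifiers of every $B$.

**Theorem 6.1.** *Let $L\in\{\mathsf K,\mathsf{KT}\}$. An $\mathsf{SKS}_L$ proof of size $S$, whose conclusion has modal depth $d$, can be transformed into a $\mathsf{KG}_L$ proof of the same formula in time $2^{O((d+1)^3\log^2S)}$.*

*Proof.* Given the stratification of height $h-1$, extend the list used at height $0$ with the formulae $\Diamond A$, $G_{B,p}$ and $C_{B,p,D}$. Call their names $u_A$, $g_{B,p}$ and $c_{B,p,D}$, and put
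$$\gamma_D=\bigwedge_{B}\ \bigwedge_{p=0}^{N}\bigl(\bar g_{B,p}\vee g_{B,p+1}\vee c_{B,p,D}\bigr).$$
By Lemma 5.3(3), we may reason classically from the implications between names that correspond to the derivations of Lemma 5.7.

- For (G1), assume all $\gamma_{E_i}$. If $g_{B,p}$ holds and $g_{B,p+1}$ fails, then all $c_{B,p,E_i}$ hold, and (M2) gives $c_{B,p,E}$. So $\gamma_E$ holds.
- For (G2), assume $\gamma_B$. From $g_{B,p}$ we get $g_{B,p+1}\vee c_{B,p,B}$, and so $g_{B,p+1}$ by (M3). Starting from $g_{B,0}$ we reach $g_{B,N+1}$, and (M1) derives $\Box B$.
- For (G3), (M4) shows that each conjunct of $\gamma_{\bar A}$ holds unless $u_A$ does.

Lemma 5.8 now gives a stratification of height $h$.

Let $N_h$ be the length of the list at height $h$. Then $N_h=O(S^2N_{h-1})$, so $\log N_h=O((h+1)\log S)$. Let $Z_h\ge S$ bound the sizes of the formulae and derivations at height $h$. The classical proofs used above have size $(SN_h)^{O(1)}$. The members of the list and the derivations of Lemma 5.7 have size $O(Z_{h-1})$. By Lemmas 5.3 and 5.8 we may therefore take
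$$\log Z_h\le\log Z_{h-1}+O\bigl((h+1)^2\log^2S\bigr),\qquad\log Z_0=O(\log^2S).$$
Summing over $h\le d$ gives the bound. All the constructions take time polynomial in these bounds. ∎

### 6.2. With Sharing

In the previous proof the chain grows with the height, because the auxiliary boxes are counted. With sharing we can avoid counting them. We declare a box true exactly when the links derive it from the false diamonds of $\tau$.

**Theorem 6.2.** *Let $L\in\{\mathsf K,\mathsf{KT}\}$. An $\mathsf{SKS}_L$ proof of shared size $S$, whose conclusion has any modal depth, can be transformed in time $S^{O(1)}$ into a $\mathsf{KG}_L$ proof of the same formula, of shared size $S^{O(1)}$.*

*Proof.* At height $h$, extend the list used at height $0$ with the formulae $\Diamond A$ only, with names $u_A$. The list has length $O(S)$. Put $\gamma_{D,0}=\bar u_A$ if $D=\bar A$ for one of these $A$, and $\gamma_{D,0}=\mathsf f$ otherwise. Then put
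$$\gamma_{D,l+1}=\gamma_{D,l}\ \vee\bigvee_{E_1,\dots,E_r\,\triangleright\,D}\gamma_{E_1,l}\wedge\dots\wedge\gamma_{E_r,l},$$
and let $\gamma_D=\gamma_{D,m}$, where $m=|\mathcal D|$. These formulae have $S^{O(1)}$ distinct subformulae.

*(G1).* Let $Y_l$ be the vector $(\gamma_{D,l})_{D\in\mathcal D}$. We reason classically, with circuits. We have $Y_l\le Y_{l+1}$, and $Y_l=Y_{l+1}$ implies $Y_{l+1}=Y_{l+2}$.

Suppose that $\theta_l(Y_l)$ holds and that $Y_l$ and $Y_{l+1}$ differ at coordinate $i$. The first derivation of Lemma 5.1 gives $\theta_l^i(Y_l)$, monotonicity gives $\theta_l^i(Y_{l+1})$, and the second derivation gives $\theta_{l+1}(Y_{l+1})$. By induction on $l$, either $Y_l=Y_{l+1}$ or $\theta_{l+1}(Y_{l+1})$. Since $\theta_{m+1}=\mathsf f$, we obtain $Y_m=Y_{m+1}$.

Thus the $\gamma_D$ are closed under the links, by a classical proof of polynomial shared size. Lemma 5.3 turns this into (G1).

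*(G3).* We have $\mathsf t\vdash_k\bar u_A^{(k)}\vee\Diamond A$, and $\bar u_A^{(k)}$ derives $\gamma_{\bar A}^{(k)}$ by weakening.

*(G2).* Fix $B$, $k$ and $p$. We show, by induction on $l$, that for all $D$
$$G_{B,p}\wedge\gamma_{D,l}^{(k)}\ \vdash_k\ C_{B,p,D}.$$
For $l=0$ the only nontrivial case is $D=\bar A$. There, (M4) gives $C_{B,p,\bar A}\vee\Diamond A$, and we use $\Diamond A\wedge\bar u_A^{(k)}\vdash_k\mathsf f$.

For the step, distribute copies of $G_{B,p}$ over the disjuncts of $\gamma_{D,l+1}^{(k)}$. The first disjunct is covered by the induction hypothesis. In the disjunct of a link, the induction hypothesis gives every $C_{B,p,E_i}$, and (M2) gives $C_{B,p,D}$.

Taking $l=m$ and $D=B$, and applying (M3), we obtain
$$G_{B,p}\wedge\gamma_B^{(k)}\ \vdash_k\ G_{B,p+1}.$$
Compose these for all $p$, copying $\gamma_B^{(k)}$ as needed. With (M1) at both ends, this gives $\gamma_B^{(k)}\vdash_k\Box B$.

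So Lemma 5.8 applies. The indices $B,k,p,l,D$ each take $O(S)$ values, and the derivations of height $h-1$ are reused unchanged. Hence each height adds $S^{O(1)}$ new subterms, with an exponent independent of $h$. There are at most $S+1$ heights. ∎

**Corollary 6.3.** *For $L\in\{\mathsf K,\mathsf{KT}\}$ and in shared size, the analytic system $\mathsf{KG}_L$ is polynomially equivalent to $\mathsf{SKS}_L$. It becomes exponentially weaker when the single rule $\mathsf g{\downarrow}$ is removed.*

*Proof.* Combine Theorem 6.2, Remark 2.4(1), Proposition 3.4 and Theorem 3.5. ∎

## 7. Conclusions

Efficient normalisation extends from classical to modal logic, but its independence from the logical rules does not. For K and KT, one linear rule separates polynomial from exponential cost, and that rule is invisible in atomic flows. A geometric account of efficient modal normalisation will have to record how boxes merge, as well as how atoms travel.

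The contrast between Theorems 4.4 and 6.2 points to a second source of cost. In K, the auxiliary boxes of a proof can be replaced by a closure computation, one height at a time. In S4 and S5, they can single out a witness and carry it to other worlds, and Lemma 4.2 limits what a cut-free proof can do in their place.

Three questions remain. Is normalisation into $\mathsf{KG_K}$ subexponential without sharing, at unbounded modal depth? What does it cost for S4 and S5 without sharing? And on which side does intuitionistic logic fall? Its frames are transitive, like those of S4, but they have no proper clusters, and clusters are what the selection of Lemma 4.3 exploits.
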